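\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\CT}{{\mathcal{T}}}
\newcommand{\mult}{{\rm mult}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the Gumbel limit for cover times\\ of the massive random walk loop soup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Broman and Camia. It states that the time needed for a massive random walk loop soup to cover a large finite set $A\subset\BZ^2$ has Gumbel fluctuations, for inverse killing rates as large as $|A|^{1-8/\log\log|A|}$. The proof compares the soup with the one obtained by deleting the loops through a single vertex, and its only random walk estimate is an elementary bound on return probabilities. It also improves the constants in the rate of convergence. A brief additional argument extends the Gumbel limit to inverse killing rates as large as $|A|$.
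\end{abstract}

\section{Introduction}

This paper concerns the time it takes for a Poisson process of random walk loops to cover a finite subset of $\BZ^2$. Classical results on random coverings include those of Dvoretzky \cite{Dvor} for arcs on a circle and of Janson \cite{Janson} for small sets in $\BR^d$. Gumbel limits in models with long-range dependence were obtained by Belius \cite{Belius} for random interlacements and by Broman and Mussini \cite{BM} for Poisson cylinders. For loop soups, such a limit was found on the complete graph by Le Jan and Lemaire \cite{LJL}, and on $\BZ^2$ by Broman and Camia \cite{BC}. Our aim is to give a simpler proof of the latter result.

We describe the model briefly and leave the details to Section \ref{sec:model}. A random walk with killing rate $\kappa>0$ induces a measure $\mu$ on loops in $\BZ^2$. Loops arrive as a Poisson process with intensity $\mu$ per unit time, and the cover time $\CT(A)$ is the first moment at which every vertex of $A$ lies on a loop that has arrived. We write $\Gamma_o$ for the set of loops through the origin $o$, so that each vertex is hit at rate $\mu(\Gamma_o)$. This rate depends on $\kappa$.

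\begin{theorem}\label{thm:main}
Let $A_n\subset\BZ^2$ be finite sets with $|A_n|\to\infty$, and let the killing rates $\kappa_n$ satisfy
\begin{equation}\label{eqn:hyp}
\exp(e^{32})\leq\kappa_n^{-1}\leq|A_n|^{1-8/\log\log|A_n|}.
\end{equation}
Then, for all sufficiently large $n$,
\begin{equation}\label{eqn:main}
\sup_{z\in\BR}\left|\BP\big(\mu(\Gamma_o)\CT(A_n)-\log|A_n|\leq z\big)-\exp(-e^{-z})\right|
\leq 2|A_n|^{-\frac{1}{20\mu(\Gamma_o)}}.
\end{equation}
The right hand side tends to $0$, so $\mu(\Gamma_o)\CT(A_n)-\log|A_n|$ converges in distribution to a standard Gumbel random variable.
\end{theorem}

\noindent
{\bf Remarks:} Theorem 1.1 of \cite{BC} has the same hypotheses and the larger error bound $12|A_n|^{-1/(800\mu(\Gamma_o))}$, so it follows from Theorem \ref{thm:main}. We have not tried to optimize the constants.

\medskip

The proof in \cite{BC} follows the two-stage scheme of \cite{Belius,BM}. One stops the process shortly before coverage, shows that the uncovered set has concentrated size and well separated points, and then decouples those points. This requires two-point estimates in four ranges of distance, based on Green's function bounds that use the local central limit theorem.

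Our argument works directly at the time of interest, and it rests on three observations.
\begin{itemize}
\item[(i)] Conditioning a vertex to be uncovered amounts to deleting the loops through it. By adding the vertices of $A$ one at a time, we see that the probability of covering $A$ differs from its value for independent vertices by at most a sum of covariances. This replaces the two-stage scheme.
\item[(ii)] The covariance between $o$ and $x$ can be expressed through the weight $g_x$ of the closed walks from $o$ that avoid $x$. Short closed walks avoid $x$ automatically, so return probabilities suffice to bound $g_x$ from below.
\item[(iii)] By convexity, each covariance is bounded by a multiple of either $|x|^{-3}$ or the Green's function. The sums of both over $x$ are known exactly, so no decay estimate for the Green's function is needed.
\end{itemize}

The idea in (i) is not new. Deleting loops is a monotone coupling of the kind used in Poisson approximation by Barbour, Holst and Janson \cite[Chapter 2]{BHJ}. The resulting bound is an instance of the inequalities of Lebowitz \cite{Leb} and Newman \cite{New} for associated variables, and the induction resembles the proof of Janson's inequality by Boppana and Spencer \cite{BS}. The related Chen--Stein method has been applied to uncovered sets of random walks in \cite{OTS,PRS}. The restriction to short walks in (ii) adapts an idea from the proof of \cite[Proposition 3.3]{BC}, where it is applied to a difference of Green's functions. None of these results is assumed below.

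The paper is organized as follows. Section \ref{sec:model} defines the model. Sections \ref{sec:Green}, \ref{sec:prob} and \ref{sec:2ndmom} carry out (ii), (i) and (iii) respectively, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}. Section \ref{sec:discussion}, which is not needed for the theorem, treats inverse killing rates up to $|A_n|$.

\section{The loop soup}\label{sec:model}

In this section we fix notation and compute the mass of two sets of loops. Give each nearest neighbor walk of length $n\geq0$ in $\BZ^2$ the \emph{weight} $(4+\kappa)^{-n}$, and let $q=4/(4+\kappa)$. The Green's function $G^{x,y}=G^{y,x}$ is the total weight of the walks from $x$ to $y$. There are $4^n$ walks of length $n$ from $o$, so
\begin{equation}\label{eqn:total}
\sum_{x\in\BZ^2}G^{o,x}=\frac{1}{1-q}=1+\frac4\kappa.
\end{equation}
We write $g=G^{o,o}$ for the total weight of the closed walks from $o$. For $x\neq o$, we write $g_x$ for the total weight of those that do not visit $x$. Both include the walk of length $0$.

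A \emph{loop} $\gamma$ is a closed walk of length $n\geq2$, considered up to cyclic shifts. Its mass is
\[
\mu(\gamma)=\frac{(4+\kappa)^{-n}}{\mult(\gamma)},
\]
where $\mult(\gamma)$ is the largest $j$ for which $\gamma$ consists of $j$ repetitions of one closed walk. Let $\Gamma$ be the set of all loops and $\Gamma_x$ the set of loops visiting $x$.

The loop soup is a Poisson process on $\Gamma\times[0,\infty)$ with intensity $\mu\times dt$, where the second coordinate is the arrival time. Let $\CC_u$ be the set of vertices visited by the loops that have arrived by time $u$, and let $\CT(A)=\inf\{u>0:A\subset\CC_u\}$.

The next lemma is standard (see \cite[Chapter 9]{LL} and \cite{LeJan}). We include the usual proof.

\begin{lemma}\label{lemma:mass}
For every $x\neq o$,
\[
\mu(\Gamma_o)=\log g,\qquad \mu(\Gamma_o\setminus\Gamma_x)=\log g_x,\qquad
g_x=g-\frac{(G^{o,x})^2}{g}.
\]
\end{lemma}
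\begin{proof}
An excursion is a closed walk from $o$, of positive length, which visits $o$ only at its two ends. Let $f$ be the total weight of the excursions. The closed walks made of $k$ excursions have total weight $f^k$, so $g=\sum_{k\geq0}f^k$, and $f<1$ by \eqref{eqn:total}.

A loop $\gamma$ with exactly $k\geq 1$ visits to $o$ is represented by $k/\mult(\gamma)$ closed walks from $o$, whose weights add up to $k\mu(\gamma)$. Such loops therefore have total mass $f^k/k$, and
\[
\mu(\Gamma_o)=\sum_{k\geq1}\frac{f^k}{k}=\log\frac1{1-f}=\log g.
\]
The same argument, restricted to walks that avoid $x$, gives the second identity.

Finally, let $h$ be the total weight of the walks from $o$ that end at their first visit to $x$. Cutting walks at that visit gives $G^{o,x}=hg$ and $g-g_x=hG^{x,o}$. Eliminating $h$ gives the third identity.
\end{proof}

In particular, almost surely only finitely many loops meet a finite set $A$ in any bounded time interval. Hence $\BP(\CT(A)\leq u)=\BP(A\subset\CC_u)$.

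\section{Green's function estimates}\label{sec:Green}

The following lemma contains all the bounds on $g$ and $g_x$ that we need. From now on we assume the lower bound in \eqref{eqn:hyp}, that is,
\[
\ell:=\log\kappa^{-1}\geq e^{32}.
\]
We write $|x|=|x_1|+|x_2|$ for the graph distance from $o$ to $x=(x_1,x_2)$.

\begin{lemma}\label{lemma:Green}
We have $\ell/4\leq g\leq\ell$. Moreover, for every $x\neq o$,
\[
g_x\geq\frac76\qquad\text{and}\qquad g_x\geq\frac14\min(\log|x|,\ell).
\]
\end{lemma}
\begin{proof}
In the coordinates $x_1+x_2$ and $x_1-x_2$, a walk on $\BZ^2$ is a pair of walks on $\BZ$. The closed walks from $o$ of length $2n$ thus have total weight $q^{2n}r_n$, where $r_n=16^{-n}\binom{2n}{n}^2$. Since $r_{n+1}/r_n=(2n+1)^2/(2n+2)^2$, the sequence $nr_n$ increases and the sequence $(2n+1)r_n$ decreases. As $r_1=1/4$, this gives the Wallis bounds
\begin{equation}\label{eqn:Wallis}
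\frac1{4n}\leq r_n\leq\frac1{2n},\qquad n\geq1.
\end{equation}
The upper bound yields
\[
g\leq1+\sum_{n\geq1}\frac{q^n}{2n}=1+\frac12\log\Big(1+\frac4\kappa\Big)\leq\ell.
\]

Next, $q^{2n}\geq(1-\kappa/4)^{2n}\geq1-n\kappa/2$. Hence, for real $1\leq R\leq\kappa^{-1}$, the closed walks from $o$ of length less than $2R$ have total weight at least
\[
1+\sum_{1\leq n<R}\Big(\frac1{4n}-\frac\kappa8\Big)\geq1+\frac{\log R}{4}-\frac18\geq\frac{\log R}4.
\]
Taking $R=\kappa^{-1}$ gives $g\geq\ell/4$. A closed walk from $o$ of length less than $2|x|$ cannot visit $x$, so taking $R=\min(|x|,\kappa^{-1})$ gives the second bound on $g_x$.

Finally, at least three of the four closed walks of length $2$ avoid $x$, and so $g_x\geq1+3(4+\kappa)^{-2}\geq7/6$.
\end{proof}

\section{Probability estimates}\label{sec:prob}

We now compare the loop soup with a model in which the vertices are covered independently. For $u>0$, let
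\[
p=p(u)=g^{-u}\qquad\text{and}\qquad\Delta(u)=\sum_{x\neq o}\big(g_x^{-u}-p\big).
\]
By Lemma \ref{lemma:mass}, $p$ is the probability that a given vertex is uncovered at time $u$. The terms of $\Delta(u)$ are nonnegative because $g_x\leq g$.

\begin{proposition}\label{prop:compare}
For every finite $A\subset\BZ^2$ and every $u>0$,
\[
0\leq\BP(A\subset\CC_u)-(1-p)^{|A|}\leq|A|\,p\,\Delta(u).
\]
\end{proposition}
\begin{proof}
Let $B$ be finite and $y\notin B$. Let $\CC'\subset\CC_u$ be the set covered at time $u$ by the loops that avoid $y$. The event $\{y\notin\CC_u\}$ depends only on the loops in $\Gamma_y$, so it is independent of $\CC'$. On this event $\CC'=\CC_u$. Therefore
\begin{align}
\BP(B\cup\{y\}\subset\CC_u)&=\BP(B\subset\CC_u)-p\,\BP(B\subset\CC')\nonumber\\
&=(1-p)\BP(B\subset\CC_u)+p\,\BP(B\subset\CC_u,\ B\not\subset\CC').\label{eqn:step}
\end{align}
For $x\in B$, Lemma \ref{lemma:mass} and translation invariance give $\BP(x\notin\CC')=e^{-u\mu(\Gamma_x\setminus\Gamma_y)}=g_{y-x}^{-u}$. Hence
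\[
\BP(B\subset\CC_u,\ B\not\subset\CC')\leq\sum_{x\in B}\BP(x\in\CC_u\setminus\CC')
=\sum_{x\in B}\big(g_{y-x}^{-u}-p\big)\leq\Delta(u).
\]
The last term of \eqref{eqn:step} thus lies in $[0,p\Delta(u)]$. The claim follows by induction on $|A|$, starting from the empty set.
\end{proof}

\section{Second moment estimates}\label{sec:2ndmom}

The covariance of the events $\{o\notin\CC_u\}$ and $\{x\notin\CC_u\}$ is $p(g_x^{-u}-p)$, so a bound on $\Delta(u)$ is a second moment estimate. The one below does not involve the set to be covered.

\begin{proposition}\label{prop:Delta}
For every $u>0$,
\[
\Delta(u)\leq e^{16}(6/7)^u+12^{u+1}p\,\kappa^{-1}.
\]
\end{proposition}
\begin{proof}
We split the sum according to the size of $g_x$.

\medskip\noindent
{\bf Case 1:} $g_x<g/12$. Here $g_x<\ell/4$, so Lemma \ref{lemma:Green} gives $g_x\geq\frac14\log|x|$, or equivalently $e^{-12g_x}\leq|x|^{-3}$. It also shows that $g_x\in[7/6,g/12]$. The function $\varphi(t)=t^{-u}e^{12t}$ has a convex logarithm, so its maximum over this interval is attained at an endpoint. Thus
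\[
g_x^{-u}=e^{-12g_x}\varphi(g_x)\leq|x|^{-3}\big(\varphi(7/6)+\varphi(g/12)\big)
=|x|^{-3}\big(e^{14}(6/7)^u+12^up\,e^g\big).
\]
Now $e^g\leq e^\ell=\kappa^{-1}$ and $\sum_{x\neq o}|x|^{-3}=\sum_{k\geq1}4k^{-2}<7<e^2$. These vertices therefore contribute at most $e^{16}(6/7)^u+7\cdot12^up\,\kappa^{-1}$.

\medskip\noindent
{\bf Case 2:} $g_x\geq g/12$. By Lemma \ref{lemma:mass}, $g_x=g(1-s)$ with $s=(G^{o,x}/g)^2$, and here $0\leq s\leq11/12$. The function $t\mapsto(1-t)^{-u}-1$ is convex, vanishes at $0$ and is less than $12^u$ at $11/12$. Thus
\[
g_x^{-u}-p=p\big((1-s)^{-u}-1\big)\leq\tfrac{12}{11}s\cdot12^up\leq12^up\,G^{o,x},
\]
where the last step uses $s\leq\sqrt s=G^{o,x}/g$ and $g\geq12/11$. By \eqref{eqn:total}, these vertices contribute at most $5\cdot12^up\,\kappa^{-1}$.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

It remains to apply the two propositions near the time at which the expected number of uncovered vertices is one.

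\begin{proof}[Proof of Theorem \ref{thm:main}]
We drop the index $n$ and write
\[
N=|A|,\qquad L=\log N,\qquad m=\mu(\Gamma_o)=\log g,\qquad u^*=L/m,\qquad\delta=e^{-u^*/20}.
\]
The right hand side of \eqref{eqn:main} is then $2\delta$. By Lemma \ref{lemma:Green} and \eqref{eqn:hyp},
\[
30\leq\log(\ell/4)\leq m\leq\log\ell\leq\log L.
\]
In particular $u^*\geq L/\log L$, so $\delta\to0$.

We first check that
\begin{equation}\label{eqn:kappaN}
\log(\kappa N)=L-\ell\geq4u^*.
\end{equation}
If $\ell\leq L/2$, this follows from $m\geq8$. If $\ell>L/2$, then $m\geq\log(L/8)\geq\frac12\log L$, and \eqref{eqn:hyp} gives $L-\ell\geq8L/\log L\geq4u^*$.

Let $F(z)=\BP(m\CT(A)-L\leq z)$ and $\Lambda(z)=\exp(-e^{-z})$. Suppose that $|z|\leq u^*/20$, and put $u=u^*+z/m$. Then
\[
F(z)=\BP(A\subset\CC_u),\qquad Np=e^{-z}\leq\delta^{-1},\qquad|u-u^*|\leq u^*/600.
\]
Since $\log(7/6)>0.154$ and $\log12<2.5$, we have $(6/7)^u\leq e^{-0.15u^*}=\delta^3$ and $12^u\leq e^{3u^*}$. Proposition \ref{prop:Delta} and \eqref{eqn:kappaN} therefore give
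\[
Np\,\Delta(u)\leq e^{16}Np\,(6/7)^u+12(Np)^2\frac{12^u}{\kappa N}\leq e^{16}\delta^2+12\delta^{18}.
\]
Also, since $N^{-1}=\delta^{20m}\leq\delta^{20}$,
\[
|(1-p)^N-\Lambda(z)|=|(1-p)^N-e^{-Np}|\leq N|1-p-e^{-p}|\leq Np^2\leq\delta^{18}.
\]
By Proposition \ref{prop:compare}, once $n$ is large we obtain
\begin{equation}\label{eqn:window}
|F(z)-\Lambda(z)|\leq(e^{16}+13)\delta^2\leq\delta\qquad\text{for all }|z|\leq u^*/20.
\end{equation}

Monotonicity takes care of the remaining $z$. Indeed, $\Lambda(-u^*/20)=e^{-1/\delta}\leq\delta$ and $\Lambda(u^*/20)=e^{-\delta}\geq1-\delta$. By \eqref{eqn:window}, both $F(z)$ and $\Lambda(z)$ then lie in $[0,2\delta]$ for $z\leq-u^*/20$, and in $[1-2\delta,1]$ for $z\geq u^*/20$. Hence $\sup_z|F(z)-\Lambda(z)|\leq2\delta$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Broman and Camia \cite{BC} suggest $\kappa_n^{-1}\sim|A_n|$ as a possible threshold for Gumbel behavior, and \eqref{eqn:hyp} stops just short of it. In our proof the loss comes from the factor $12^u$ in Proposition \ref{prop:Delta}. With slightly more care, one finds that the limit is still Gumbel when $\kappa_n^{-1}=|A_n|$. We do not claim the rate \eqref{eqn:main} in this larger range.

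\begin{proposition}
If $|A_n|\to\infty$ and $\exp(e^{32})\leq\kappa_n^{-1}\leq|A_n|$, then $\mu(\Gamma_o)\CT(A_n)-\log|A_n|$ converges in distribution to a standard Gumbel random variable.
\end{proposition}
\begin{proof}
We keep the notation of Section \ref{sec:proof}. Theorem \ref{thm:main} handles the large $n$ with $\ell\leq L/2$, so we may assume that $L/2<\ell\leq L$, and hence $L/8\leq g\leq L$. Fix $z$ and let $u=(L+z)/m$. Then $p=e^{-z}/N$, $u\to\infty$, $u=o(L)$, and $\epsilon:=24u/g\to0$. By Proposition \ref{prop:compare} it suffices to show that $\Delta(u)\to0$.

Apply Case 1 of Proposition \ref{prop:Delta} on the interval $[7/6,g/24]$. It shows that the vertices with $g_x<g/24$ contribute at most $7\big(e^{14}(6/7)^u+24^up\,e^{g/2}\big)$. This tends to $0$, since $e^{g/2}\leq N^{1/2}$ and $24^u=N^{o(1)}$.

For the other vertices, with $s$ as in Case 2, we have $-\log(1-s)\leq s/(1-s)\leq24G^{o,x}/g$. Therefore
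\[
g_x^{-u}-p\leq p\big(e^{\epsilon G^{o,x}}-1\big).
\]
Let $w_j(x)$ be the total weight of the walks of length $j\geq1$ from $o$ to $x$. In the coordinates used for \eqref{eqn:Wallis}, their number is a product of two binomial coefficients, each at most $\binom{j}{\lfloor j/2\rfloor}$. Thus $w_j(x)\leq q^jr_{\lceil j/2\rceil}\leq q^j/j$. Summing in blocks of length $k\geq1$ gives
\[
R_k(x):=\sum_{j\geq k}w_j(x)\leq\sum_{i\geq1}\frac{q^{ik}}{i}=-\log(1-q^k).
\]
For $x\neq o$ we have $G^{o,x}=R_1(x)$, so
\[
e^{\epsilon G^{o,x}}-1=\sum_{k\geq1}\big(e^{\epsilon R_k(x)}-e^{\epsilon R_{k+1}(x)}\big)
\leq\epsilon\sum_{k\geq1}w_k(x)(1-q^k)^{-\epsilon}.
\]
Since $\sum_xw_k(x)=q^k$, for large $n$ these vertices contribute at most
\[
p\,\epsilon\sum_{k\geq1}q^k(1-q^k)^{-\epsilon}
\leq\frac{p\,\epsilon}{1-q}\sum_{k\geq1}\int_{q^k}^{q^{k-1}}(1-t)^{-\epsilon}\,dt
\leq\frac{5e^{-z}}{\kappa N}\cdot\frac{\epsilon}{1-\epsilon}.
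\]
This tends to $0$ because $\kappa N\geq1$.
\end{proof}

\end{document}
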